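# Cutoff for the underdamped Langevin diffusion: a sharp friction threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a convex potential, the overdamped Langevin diffusion has a total variation cutoff whenever its mixing time is much larger than its relaxation time. We determine when this remains true for the underdamped diffusion. For potentials whose Hessian lies between $m\geq0$ and $L$, it does if and only if the friction is at least $\sqrt L-\sqrt m$. At or above this threshold, the mixing window is $O(t_{\rm rel}+\sqrt{t_{\rm rel}t_{\rm mix}})$, uniformly in the dimension, the potential and the starting point. Strictly above it and for $m>0$, the window is bounded, and this extends to the OBABO sampler uniformly in small time-steps. For every friction below the threshold, we construct a smooth strongly convex potential on $\mathbb R^6$ and a sequence of starting points along which the mixing time diverges without cutoff.

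## 1 Introduction

Given a potential $U$ on $\mathbb R^d$, a friction $\gamma>0$ and a Brownian motion $B$, the underdamped (or kinetic) Langevin diffusion $Z=(X,V)$ is defined by

$$dX_t=V_t\,dt,\qquad dV_t=-\nabla U(X_t)\,dt-\gamma V_t\,dt+\sqrt{2\gamma}\,dB_t. \tag{1}$$

Its equilibrium is $\pi=\pi_1\otimes\mathcal N(0,I_d)$, with $\pi_1\propto e^{-U}$. Much is known about the time this process needs to approach $\pi$. Our subject is how abruptly it does so. A sequence of Markov processes has a *cutoff* if the total variation distance to equilibrium stays near 1, then falls to 0 over a window that is negligible compared with the time already elapsed.

Peres proposed that cutoff should follow from the *product condition*, which asks that the mixing time be much larger than the relaxation time. This is false for general Markov chains [11]. However, Salez [18] proved it for non-negatively curved diffusions, and in particular for the overdamped Langevin diffusion in any convex potential.

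The process (1) lies outside this theory: it is non-reversible, its noise is degenerate, and its Bakry–Émery curvature is $-\infty$. The cutoff results we know for it concern linear drifts or the small-noise limit [2, 10]. This leaves open whether the product condition implies cutoff for (1) in a convex potential.

We settle this question for potentials with $mI_d\leq\nabla^2U\leq LI_d$. The answer depends on the position of $\gamma$ relative to $\gamma_c=\sqrt L-\sqrt m$. Our results are the following (Section 3.3 compares them with earlier work).

- If $\gamma\geq\gamma_c$, the product condition implies cutoff. The bound on the window has a universal constant. It covers the critical friction and potentials that are merely convex.
- If $\gamma>\gamma_c$ and $m>0$, the window is bounded in terms of $m,L,\gamma$ and the accuracy alone. The same holds for the OBABO discretization of (1).
- If $\gamma<\gamma_c$, the implication is false, already for a single smooth strongly convex potential in dimension 6. For ill-conditioned targets, this range contains the frictions of order $\sqrt m$ that give accelerated convergence.

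The method comes from Monmarché's analysis of the OBABO sampler [13]. There, a parallel coupling in a twisted Euclidean norm gives both a Wasserstein contraction and functional inequalities for the laws of the chain. A second coupling then turns Wasserstein proximity into total variation proximity. Following Pedrotti and Salez [16], we also use the functional inequalities to go back from total variation to Wasserstein distance, and this round trip bounds the window. Below the threshold the parallel coupling can expand distances. We use this expansion to let the noise choose between two routes to equilibrium of different lengths.

Section 2 fixes the notation and Section 3 states and discusses the results. The proofs for the diffusion above the threshold, for the OBABO chain and for the counterexample occupy Sections 4, 5 and 6.

## 2 Definitions

### 2.1 Mixing times and cutoff

Let $(P_t)$ be a Markov semigroup, indexed by $\mathbb R_+$ or by $\delta\mathbb N$, with invariant law $\pi$. We normalize the total variation distance to take values in $[0,1]$. The function $D_z(t)=\|P_t(z,\cdot)-\pi\|_{TV}$ is non-increasing. Set

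$$t_{\rm mix}(z,\varepsilon)=\inf\{t:D_z(t)\leq\varepsilon\},\qquad t_{\rm win}(z,\varepsilon)=t_{\rm mix}(z,\varepsilon)-t_{\rm mix}(z,1-\varepsilon),$$

the window being defined for $\varepsilon\in(0,1/2)$. The relaxation time is

$$t_{\rm rel}=\inf\{t:\|P_t\|_{L^2_0(\pi)\to L^2_0(\pi)}\leq e^{-1}\},$$

where $L_0^2$ is the space of centered square-integrable functions.

A sequence of semigroups and starting points satisfies the *product condition* if $t_{\rm mix}(z,1/2)/t_{\rm rel}\to\infty$. It has a *cutoff* if $t_{\rm mix}(z,\varepsilon)/t_{\rm mix}(z,1-\varepsilon)\to1$ for every $\varepsilon\in(0,1/2)$.

### 2.2 The OBABO chain

For a time-step $\delta>0$, let $\eta=e^{-\gamma\delta/2}$ and $\sigma=\sqrt{1-\eta^2}$. With independent standard Gaussian vectors $G_n,G_n'$, the OBABO chain is

$$\begin{aligned}x_{n+1}&=x_n+\delta(\eta v_n+\sigma G_n)-\tfrac{\delta^2}{2}\nabla U(x_n),\\ v_{n+1}&=\eta^2v_n-\tfrac{\delta\eta}{2}\big(\nabla U(x_n)+\nabla U(x_{n+1})\big)+\sigma(\eta G_n+G_n').\end{aligned}\tag{2}$$

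Each iteration counts as a time $\delta$. Mixing times refer to the invariant law $\pi_\delta$ of the chain.

### 2.3 Wasserstein distance and Poincaré constant

Fix a Euclidean norm $\|\cdot\|$, with dual norm $\|\cdot\|_*$. We write $\mathcal W_2$ for the associated Wasserstein distance and $\mathcal H$ for the relative entropy. The Poincaré constant $C_P(\mu)$ is the best constant in $\mathrm{Var}_\mu f\leq C_P(\mu)\int\|\nabla f\|_*^2\,d\mu$. The constant $C_P(\pi_1)$ always refers to the standard norm $|\cdot|$.

We will use Liu's inequality [12]: for every probability density $f$ with respect to $\mu$,

$$\mathcal W_2^2(f\mu,\mu)\leq 2C_P(\mu)\,\mathrm{Var}_\mu f. \tag{3}$$

It extends from measures with a smooth positive density to all $\mu$ by Gaussian convolution.

## 3 Main results

Throughout, $0\leq m\leq L$, $L>0$ and $\gamma>0$. We write

$$\gamma_c=\sqrt L-\sqrt m,\qquad \Lambda=\gamma+\sqrt L .$$

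**Assumption (Hess).** $U\in\mathcal C^2(\mathbb R^d)$, $e^{-U}$ is integrable, and $mI_d\leq\nabla^2U\leq LI_d$ on $\mathbb R^d$.

### 3.1 Cutoff above the threshold

**Theorem 1.** *There is a universal constant $C$ such that the following holds for (1), under (Hess) and $\gamma\geq\gamma_c$, for all $z\in\mathbb R^{2d}$ and $\varepsilon\in(0,1/2)$.*

1. *We have $C^{-1}\leq\gamma\,t_{\rm rel}/(\Lambda^2C_P(\pi_1))\leq C$ and*
$$t_{\rm win}(z,\varepsilon)\leq\frac C\varepsilon\Big(t_{\rm rel}+\sqrt{t_{\rm rel}\,t_{\rm mix}(z,1-\varepsilon)}\Big).$$
2. *If $\kappa:=m(\gamma-\gamma_c)/(3\Lambda^2)$ is positive, then*
$$t_{\rm win}(z,\varepsilon)\leq\frac C\kappa\log\frac1\varepsilon .$$

The proof is in Section 4.

**Remark 2.** Since $C$ is universal, the parameters $d,U,m,L,\gamma$ may all vary along the sequence. The same window bounds follow for worst-case mixing times over any set of starting points. For the friction $\gamma=2\sqrt L$ used in [13], the window is $O(\sqrt L/m)$.

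**Theorem 3.** *Let $m>0$ and $\gamma>\gamma_c$. There are $C,\delta_0>0$, depending only on $m,L,\gamma$, with the following property. Under (Hess) and for $\delta\leq\delta_0$, the chain (2) has a unique invariant law, and for all $z\in\mathbb R^{2d}$ and $\varepsilon\in(0,1/2)$,*

$$t_{\rm win}(z,\varepsilon)\leq C\log\frac1\varepsilon .$$

The proof is in Section 5. In terms of iterations, the window has order at most $1/\delta$. Hence the sampler has a cutoff as soon as its number of iterations to mix is much larger than $1/\delta$, however $\delta$ scales with $d$.

### 3.2 No cutoff below the threshold

**Theorem 4.** *Let $0<\gamma<\gamma_c$. There are a strongly convex $U\in\mathcal C^\infty(\mathbb R^6)$ satisfying (Hess), points $z_j\in\mathbb R^{12}$ and $\varepsilon\in(0,1/2)$ such that the diffusion (1) satisfies*

$$t_{\rm rel}<\infty,\qquad t_{\rm mix}(z_j,1-\varepsilon)\to\infty,\qquad\liminf_{j\to\infty}\frac{t_{\rm mix}(z_j,\varepsilon)}{t_{\rm mix}(z_j,1-\varepsilon)}>1 .$$

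*All derivatives of $U$ of order at least two are bounded.*

The construction is in Section 6. Together, Theorems 1 and 4 give the following.

**Corollary 5.** *Fix $m,L,\gamma$. The product condition implies cutoff for (1), for every sequence of dimensions, potentials satisfying (Hess) and starting points, if and only if $\gamma\geq\sqrt L-\sqrt m$.*

**Remark 6.** The worst-case relaxation time over (Hess) is smallest for $\gamma$ of order $\sqrt m$ [5]. The choice $\gamma=2\sqrt m$ is below the threshold as soon as $L>9m$. Moreover, no fixed friction gives cutoff over all smooth strongly convex potentials.

### 3.3 Conclusion and related works

The table summarizes the results for the diffusion, at fixed accuracy.

| Regime | Window | Product condition implies cutoff |
|---|---|---|
| $\gamma>\gamma_c$, $m>0$ | $O(1/\kappa)$ | yes |
| $\gamma\geq\gamma_c$, $m\geq0$ | $O(t_{\rm rel}+\sqrt{t_{\rm rel}t_{\rm mix}})$ | yes |
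| $\gamma<\gamma_c$ | can be of order $t_{\rm mix}$ | no |

The closest earlier results are those on curved processes [17, 18, 6, 16, 15]. The first bound of Theorem 1 has the same form as Salez's bound for elliptic diffusions [18]. Pedrotti and Salez [16] found a transport proof of that bound, and Pedrotti [15] extended this approach beyond non-negative curvature. Proposition 10 below is their argument, arranged so that regularization is only needed over one fixed time scale.

For (1) itself, Lee, Ramil and Seo [10] prove cutoff when the temperature vanishes and the force field is fixed. Linear systems with small noise are treated in [2]. These works locate the mixing time precisely, which we do not attempt. Theorems 1 and 3, on the other hand, need no small parameter and hold in every dimension.

The value $\gamma_c$ was identified by Monmarché [14] as the threshold for strict contraction of the parallel coupling, and Lemma 11 is a version of his computation. Entropic regularization for (1) is due to Guillin and Wang [9]. Multi-step regularization for OBABO in total variation appears in [7, 4]. We prove the forms we need.

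The failure of one coupling does not by itself prevent cutoff, so Theorem 4 requires a separate construction. Offering two routes of different lengths is the idea of Aldous's counterexample for finite chains [11]. Rotating trajectories are a known obstruction for momentum methods [8, 3]. The difficulty here is to produce two routes inside a strongly convex potential, with no loss in the Hessian bounds.

## 4 Study of the diffusion above the threshold

### 4.1 A bound on the window

In this subsection, $(P_t)$ is any Markov semigroup as in Section 2.1, on a Euclidean space with norm $\|\cdot\|$, and $\pi$ has a finite second moment. The first two lemmas are taken from [16] and [17] respectively. We include their short proofs.

**Lemma 7.** *If $\|\mu-\mu'\|_{TV}\leq1-\varepsilon$, then $\mathcal W_2^2(\mu,\mu')\leq4(C_P(\mu)+C_P(\mu'))/\varepsilon$.*

*Proof.* Normalize $\mu\wedge\mu'$ to a probability measure. Its densities with respect to $\mu$ and $\mu'$ are bounded by $1/\varepsilon$, so they have variance at most $1/\varepsilon$. Apply (3) twice and use the triangle inequality. ∎

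**Lemma 8.** *For $\varepsilon\in(0,1)$, we have $\|\mu P_t-\pi\|_{TV}\leq\varepsilon$ whenever $t\geq t_{\rm rel}(\mathcal H(\mu|\pi)+3)/\varepsilon$.*

*Proof.* Let $f=d\mu/d\pi$, $h=\mathcal H(\mu|\pi)$ and $k=2(h+1)/\varepsilon$. Since $\int(\log f)_+\,d\mu\leq h+1$, we have $\mu(f>e^k)\leq\varepsilon/2$.

Let $\mu'$ be $\mu$ conditioned on $\{f\leq e^k\}$. It is within $\varepsilon/2$ of $\mu$ in total variation, and its density is at most $2e^k$. Therefore

$$\|\mu'P_{nt_{\rm rel}}-\pi\|_{TV}\leq\tfrac12e^{-n}\sqrt{2e^{k}} .$$

This is at most $\varepsilon/2$ for $n=\lceil(h+2)/\varepsilon\rceil\leq(h+3)/\varepsilon$. ∎

Now suppose that, for some $\kappa\geq0$, $M\geq1$ and some time $t_*>0$, the following hold for all $t,z,z'$.

- **(H1)** $P_t(z,\cdot)$ is the law of $\Theta_t(z,\xi)$ for a noise $\xi$, with $\|\Theta_t(z,\xi)-\Theta_t(z',\xi)\|\leq e^{-\kappa t}\|z-z'\|$.
- **(H2)** $C_P(P_t(z,\cdot))\leq M\min(t,1/\kappa)$.
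- **(H3)** $\mathcal H(P_{t_*}(z,\cdot)\,|\,P_{t_*}(z',\cdot))\leq M\|z-z'\|^2/t_*$.

The next lemma spreads the merging of two trajectories over a long time, in the manner of [1].

**Lemma 9.** *Under (H1) and (H3), for every $\mu$ and every positive multiple $s$ of $t_*$,*

$$\mathcal H(\mu P_s|\pi)\leq \frac Ms\,\mathcal W_2^2(\mu,\pi).$$

*Proof.* Write $s=nt_*$ and $\Theta=\Theta_{t_*}$. Starting from $Z_0=z$ and $Y_0=z'$, and with independent noises $\xi_k$, set

$$Z_{k+1}=\Theta(Z_k,\xi_k),\qquad Y_k^*=Y_k+\frac{Z_k-Y_k}{n-k},\qquad Y_{k+1}=\Theta(Y_k^*,\xi_k).$$

By (H1) and induction, $\|Z_k-Y_k\|\leq(1-k/n)\|z-z'\|$. Hence $Y_n=Z_n$ and $\|Y_k^*-Y_k\|\leq\|z-z'\|/n$.

Given $Y_0,\dots,Y_k$, the law of $Y_{k+1}$ is a mixture of the laws $P_{t_*}(Y_k^*,\cdot)$. By convexity and (H3), its entropy relative to $P_{t_*}(Y_k,\cdot)$ is at most $M\|z-z'\|^2/(n^2t_*)$. The chain rule and data processing then give

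$$\mathcal H(P_s(z,\cdot)|P_s(z',\cdot))\leq M\|z-z'\|^2/s.$$

Integrate against an optimal coupling of $\mu$ and $\pi$, using the joint convexity of $\mathcal H$. ∎

**Proposition 10.** *Under (H1)–(H3),*

$$C_P(\pi)\leq2Mt_{\rm rel},\qquad t_{\rm rel}\leq t_*+4e^2MC_P(\pi), \tag{4}$$

$$t_{\rm win}(z,\varepsilon)\leq t_*+\frac{12M}\varepsilon\sqrt{t_{\rm rel}\big(t_{\rm rel}+t_{\rm mix}(z,1-\varepsilon)\big)} . \tag{5}$$

*If $\kappa>0$, we also have*

$$t_{\rm win}(z,\varepsilon)\leq2t_*+\frac1\kappa\Big(1+\frac12\log\frac{4M^2}{\varepsilon^3}\Big). \tag{6}$$

*Proof.* At $t=t_{\rm rel}$, (H2) gives

$$\mathrm{Var}_\pi f=\mathrm{Var}_\pi P_tf+\int\mathrm{Var}_{P_t(z,\cdot)}f\,\pi(dz)\leq e^{-2}\mathrm{Var}_\pi f+Mt\int\|\nabla f\|_*^2\,d\pi .$$

This yields the first half of (4). For the second half, apply Lemma 9 and (3) to $\mu=(1+uf)\pi$, with $f$ bounded and centered, and let $u\to0$. We obtain $\|P_s^*f\|_2^2\leq4MC_P(\pi)\|f\|_2^2/s$ for every positive multiple $s$ of $t_*$, which proves the claim.

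Now let $t_0$ be any time with $D_z(t_0)\leq1-\varepsilon$, and let $\mu=P_{t_0}(z,\cdot)$. By Lemma 7, (H2) and (4),

$$\mathcal W_2^2(\mu,\pi)\leq8M(t_0+t_{\rm rel})/\varepsilon .$$

Set $s_0=M\sqrt{t_{\rm rel}(t_0+t_{\rm rel})}/\varepsilon$, and let $s$ be the first multiple of $t_*$ above $s_0$. Lemma 9 gives $\mathcal H(\mu P_s|\pi)\leq8\varepsilon s_0/t_{\rm rel}$. By Lemma 8,

$$t_{\rm mix}(z,\varepsilon)\leq t_0+s+8s_0+3t_{\rm rel}/\varepsilon\leq t_0+t_*+12s_0 .$$

Taking the infimum over $t_0$ proves (5).

If $\kappa>0$, letting $t\to\infty$ in (H2) gives $C_P(\pi)\leq M/\kappa$. Hence $\mathcal W_2^2(\mu,\pi)\leq8M/(\kappa\varepsilon)$. Use (H1) during a time $s_1$, then Lemma 9 during a time $s_2\geq1/\kappa$:

$$\mathcal H(\mu P_{s_1+s_2}|\pi)\leq8M^2e^{-2\kappa s_1}/\varepsilon .$$

For $2\kappa s_1\geq\log(4M^2/\varepsilon^3)$, Pinsker's inequality gives $D_z(t_0+s_1+s_2)\leq\varepsilon$. Rounding $s_1$ and $s_2$ up to multiples of $t_*$ proves (6). ∎

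### 4.2 Parallel coupling and regularization

For $z=(x,v)$, define

$$Q(z)=\Big(\frac{\gamma^2}2+\sqrt{mL}\Big)|x|^2+\gamma\,x\cdot v+|v|^2,\qquad\|z\|^2=\frac{Q(z)}{2\gamma}.$$

Let $\kappa=m(\gamma-\gamma_c)/(3\Lambda^2)$, as in Theorem 1.

**Lemma 11.** *Let $\gamma\geq\gamma_c$. Then*

$$\tfrac1{30}(\Lambda^2|x|^2+|v|^2)\leq Q(z)\leq\tfrac32(\Lambda^2|x|^2+|v|^2). \tag{7}$$

*If $\dot z=(v,-H_tx-\gamma v)+e_t$, with $H_t$ symmetric and $mI_d\leq H_t\leq LI_d$, then*

$$\tfrac d{dt}\|z\|\leq-\kappa\|z\|+\|e_t\|. \tag{8}$$

*Proof.* Set $c=\sqrt{mL}$. We have $\gamma^2+c\geq L+m-c\geq3L/4$, and hence $\Lambda^2/5\leq\gamma^2+c\leq\Lambda^2$. Bounding $\gamma|x\cdot v|$ by $\gamma^2|x|^2/3+3|v|^2/4$, and then by $(\gamma^2|x|^2+|v|^2)/2$, gives (7).

It is enough to prove (8) for $e=0$. In that case

$$\dot Q=-\gamma(x\cdot Hx+|v|^2)-2v\cdot(H-c)x .$$

Every $\ell\in[m,L]$ satisfies $|\ell-c|\leq\gamma_c\sqrt\ell$. Indeed, $\sqrt\ell-c/\sqrt\ell$ is increasing and takes its values in $[-\gamma_c,\gamma_c]$. Diagonalizing $H$, we get $2|v\cdot(H-c)x|\leq\gamma_c(x\cdot Hx+|v|^2)$. Therefore

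$$\dot Q\leq-(\gamma-\gamma_c)(m|x|^2+|v|^2)\leq-2\kappa Q.\qquad∎$$

The next lemma holds for every friction.

**Lemma 12.** *Under (Hess), with a universal constant $C$,*

$$\mathcal H\big(P_{1/\Lambda}(z,\cdot)\,|\,P_{1/\Lambda}(z',\cdot)\big)\leq\frac{C\Lambda}\gamma\big(\Lambda^2|x-x'|^2+|v-v'|^2\big).$$

*Proof.* Let $p$ be the cubic polynomial such that $(p,\dot p)$ equals $z-z'$ at time 0 and vanishes at time $1/\Lambda$. With $R=\Lambda|x-x'|+|v-v'|$, we have $|p^{(k)}|\leq C\Lambda^{k-1}R$ on $[0,1/\Lambda]$ for $k=0,1,2$.

Let $Z$ solve (1) from $z$. The process $Z'=Z-(p,\dot p)$ starts from $z'$ and meets $Z$ at time $1/\Lambda$. It solves (1) with $B$ replaced by $B+\int u\,dt$, where

$$\sqrt{2\gamma}\,u=\nabla U(X')-\nabla U(X)-\gamma\dot p-\ddot p .$$

The shift $u$ is adapted and $|u|^2\leq C\Lambda^2R^2/\gamma$. By Girsanov's theorem and data processing, the entropy is at most $\frac12\mathbb E\int_0^{1/\Lambda}|u|^2dt$. ∎

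*Proof of Theorem 1.* Consider two solutions of (1) driven by $B$ and by $B+h$, where $h$ is a Cameron–Martin path. Their difference solves the equation of Lemma 11, with $H_t$ an average of Hessians of $U$ and $e_t=(0,\sqrt{2\gamma}\,\dot h_t)$. Note that $\|e_t\|=|\dot h_t|$.

Taking $h=0$ gives (H1). Taking equal initial conditions shows that $Z_t$ is Lipschitz along Cameron–Martin directions, with squared constant $\int_0^te^{-2\kappa s}ds$. The Poincaré inequality on Wiener space then gives (H2). Lemma 12 and (7) give (H3), with $t_*=1/\Lambda$ and a universal $M$.

By (7) and tensorization, $C_P(\pi)$ is within universal factors of $\max(\Lambda^2C_P(\pi_1),1)/\gamma$. The Cramér–Rao inequality gives $C_P(\pi_1)\geq1/L$. So this quantity equals $\Lambda^2C_P(\pi_1)/\gamma$, and it is at least $t_*$.

The estimate of $t_{\rm rel}$ now follows from (4), and it shows that $t_*\leq Ct_{\rm rel}$. The two window bounds follow from (5) and (6), since $t_*\leq1/\kappa$. ∎

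## 5 Study of the OBABO chain

*Proof of Theorem 3.* We check (H1)–(H3) for the norm of Section 4.2. Here constants depend only on $m,L,\gamma$.

*Contraction.* Run (2) from two points with the same noise. As in [13], their difference $\bar z=(\bar x,\bar v)$ evolves by

$$\bar z_{n+1}=\bar z_n+\delta(\bar v_n,-H\bar x_n-\gamma\bar v_n)+O(\delta^2|\bar z_n|),$$

where $H$ is the mean of two averaged Hessians, so that $mI_d\leq H\leq LI_d$. Lemma 11 gives, for small $\delta$,

$$\|\bar z_{n+1}\|^2\leq(1-2\kappa\delta+C\delta^2)\|\bar z_n\|^2\leq e^{-\kappa\delta}\|\bar z_n\|^2 .$$

This is (H1) with rate $\kappa/2$. It also yields a unique invariant law, which has a finite second moment.

*Poincaré inequality.* One step of (2) is a $C\sqrt\delta$-Lipschitz function of $(G_n,G_n')$. So the state after $n$ steps is a Lipschitz function of all the noise, with squared constant at most $C\delta\sum_{k<n}e^{-\kappa\delta k}$. The Gaussian Poincaré inequality gives (H2).

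*Regularization.* Merging two chains in a single step, as in [13], has a cost that diverges as $\delta\to0$. We merge them in $k=\lceil1/\delta\rceil$ steps instead. Write $z-z'=(\bar x_0,\bar v_0)$, and define the deterministic sequences

$$\bar v_n=\Big(1-\frac nk\Big)\Big(\bar v_0+\frac nk\,c\Big),\qquad\bar x_{n+1}=\bar x_n+\delta\bar v_n ,$$

where $c\in\mathbb R^d$ is chosen so that $\bar x_k=0$. Then $\bar v_k=0$ and

$$|\bar x_n|+|\bar v_n|+|\bar v_{n+1}-\bar v_n|/\delta\leq C|z-z'|.$$

Let $(x_n,v_n)$ be the chain started from $z$, and set $\Delta_n=\nabla U(x_n)-\nabla U(x_n-\bar x_n)$. The sequence $(x_n-\bar x_n,v_n-\bar v_n)$ starts from $z'$ and meets the chain at step $k$. It satisfies (2) with noise $(G_n-g_n,G_n'-g_n')$, where

$$\sigma g_n=(1-\eta)\bar v_n+\tfrac\delta2\Delta_n,\qquad\sigma g_n'=\bar v_{n+1}-\eta\bar v_n+\tfrac{\delta\eta}2\Delta_{n+1}.$$

In the order $G_0,G_0',G_1,\dots$, each shift depends only on earlier variables. Moreover $|g_n|+|g_n'|\leq C\sqrt\delta\,|z-z'|$. The relative entropy after $k$ steps is therefore at most

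$$\tfrac12\,\mathbb E\sum_{n<k}(|g_n|^2+|g_n'|^2)\leq C|z-z'|^2 .$$

This is (H3) with $t_*=k\delta\in[1,2]$, and (6) concludes. ∎

## 6 Analysis below the threshold

We identify $\mathbb R^2$ with $\mathbb C$, and write $J$ for multiplication by $i$. The position is $X=(x,y,w)\in\mathbb C^3$, and its three components play different roles.

- The component $x$ is a large, almost deterministic oscillator that serves as a clock.
- The clock rotates the Hessian felt by $y$, which amplifies the noise.
- If the amplified noise exceeds a given level at a given time, $w$ is pushed onto an orbit that decays more slowly than everything else.

Choose $m<m'<L'<L$ with $\gamma<\sqrt{L'}-\sqrt{m'}$, and set

$$\nu=(m'L')^{1/4},\qquad\omega=\nu^2+\gamma^2/4\in(m',L').$$

The harmonic oscillator $\ddot x+\gamma\dot x+\omega x=0$ has the solution $e^{(-\gamma/2+i\nu)t}$, and its propagator has norm $O(e^{-\gamma t/2})$.

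We also fix a smooth $\theta:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$.

### 6.1 Amplification by a rotating Hessian

For a symmetric $2\times2$ matrix $H$, consider the equation $\ddot y+\gamma\dot y+e^{\nu tJ}He^{-\nu tJ}y=0$. In the variables $e^{-i\nu t}(y,\dot y)$ it is autonomous, with matrix

$$\mathcal M_H=\begin{pmatrix}-\nu J&I\\-H&-\gamma I-\nu J\end{pmatrix}.$$

**Lemma 13.** *The eigenvalues of $\mathcal M_H$ are $-\gamma/2+s$, where $s$ ranges over the roots of*

$$\Pi_H(s)=\det\big((s^2-\omega)I+H\big)+4\nu^2s^2 .$$

*Suppose that $4\nu^2+\mathrm{tr}(H-\omega I)>0$ and that $\Pi_H$ has a root $s_0>0$. Then its roots are $\pm s_0$ and two non-zero purely imaginary numbers.*

*Proof.* The characteristic polynomial at $-\gamma/2+s$ is $\det((s^2-\omega)I+H+2\nu sJ)$. This equals $\Pi_H(s)$ because $H$ is symmetric. As a quadratic polynomial in $s^2$, its two roots have sum $-4\nu^2-\mathrm{tr}(H-\omega I)<0$. One of them is $s_0^2$, so the other is negative. ∎

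Let $H_\phi=e^{\phi J}\,\mathrm{diag}(m',L')\,e^{-\phi J}$. Let $y^0$ start from rest at the origin and solve

$$\ddot y^0+\gamma\dot y^0+H_{\nu t}\,y^0=\sqrt{2\gamma}\,\dot B^y,$$

where $B^y$ is the $y$-component of the Brownian motion.

**Lemma 14.** *There is $\chi>0$ such that the propagator of this equation from time $s$ to time $t\geq s$ has norm $O(e^{\chi(t-s)})$. Moreover $e^{-\chi t}|y_t^0|\to|G|$ almost surely, where $G$ is a non-degenerate centered real Gaussian variable.*

*Proof.* For $H=H_0$, we have $4\nu^2+\mathrm{tr}(H-\omega I)=2\nu^2+m'+L'-\gamma^2/2>0$. Also,

$$\Pi_H(\gamma/2)=(m'-\nu^2)(L'-\nu^2)+\gamma^2\nu^2=\nu^2\big(\gamma^2-(\sqrt{L'}-\sqrt{m'})^2\big)<0 .$$

So $\Pi_H$ has a root $s_0>\gamma/2$. By Lemma 13, $\chi=s_0-\gamma/2$ is a simple eigenvalue of $\mathcal M_H$, and all the others have negative real part. This gives the bound on the propagator.

In the rotating frame, the noise is still a Brownian motion acting on the velocity. Because the upper right block of $\mathcal M_H$ is $I$, the left eigenvector for $\chi$ has a non-zero velocity part and the right eigenvector has a non-zero position part. Hence the unstable coordinate, multiplied by $e^{-\chi t}$, converges to a non-degenerate Wiener integral. The other coordinates form a stable Ornstein–Uhlenbeck process and are almost surely $o(e^{\chi t})$. ∎

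### 6.2 A slowly decaying orbit

For $\lambda<\gamma/2$ close to $\gamma/2$, set $\alpha=-\lambda+i\nu$ and

$$W_0(w)=|w|^2\Big[\frac{\omega'}2-\nu(\gamma-2\lambda)\sin\Big(\arg w+\frac\nu\lambda\log|w|\Big)\Big],$$

$$\omega'=\nu^2+\lambda(\gamma-\lambda)+\frac{\nu^2}\lambda(\gamma-2\lambda).$$

For every $q$ of the form $e^{\alpha s}$ with $s\in\mathbb R$, we have $W_0(qw)=|q|^2W_0(w)$, and thus $\nabla W_0(qw)=q\nabla W_0(w)$. Moreover

$$\nabla W_0(1)=\omega'-\nu(\gamma-2\lambda)(\nu/\lambda+i)=-\alpha^2-\gamma\alpha .$$

So $w(s)=e^{\alpha s}$ solves $\ddot w+\gamma\dot w+\nabla W_0(w)=0$, and it decays at the rate $\lambda<\gamma/2$.

The derivatives of order $k$ of $W_0-\omega|w|^2/2$ are $O((\gamma-2\lambda)|w|^{2-k})$. We smooth $W_0$ at the origin by setting

$$W(w)=\tfrac\omega2|w|^2+\big(1-\theta(|w|)\big)\big(W_0(w)-\tfrac\omega2|w|^2\big).$$

Then $\nabla W-\nabla W_0$ is bounded and $\nabla^2W=\omega I+O(\gamma-2\lambda)$. We fix $\lambda$ so close to $\gamma/2$ that the following hold.

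- The spectrum of $\nabla^2W$ lies in an interval $[m'',L'']\subset[m',L']$ with $\sqrt{L''}-\sqrt{m''}<\gamma$.
- $4\nu^2+\mathrm{tr}(\nabla^2W_0(1)-\omega I)>0$.

**Lemma 15.** *There is $r>0$ with the following property. Suppose that $\mathbf w=(w,u)$ solves $\dot{\mathbf w}=(u,-\nabla W_0(w)-\gamma u)+e(s)$ on $[0,s_1]$, and that*

$$|\mathbf w(0)-(1,\alpha)|+\int_0^{s_1}e^{\lambda s}|e(s)|\,ds\leq r .$$

*Then $|w(s_1)|\geq e^{-\lambda s_1}/2$.*

*Proof.* The variable $\zeta=e^{-\alpha s}\mathbf w$ solves $\dot\zeta=F(\zeta)+e^{-\alpha s}e(s)$, where

$$F(\zeta_1,\zeta_2)=\big(\zeta_2-\alpha\zeta_1,\,-\nabla W_0(\zeta_1)-(\gamma+\alpha)\zeta_2\big).$$

This field vanishes on the curve $\{e^{\alpha s}(1,\alpha):s\in\mathbb R\}$. Its differential at $(1,\alpha)$ is $\mathcal M_H+\lambda I$ with $H=\nabla^2W_0(1)$, so this matrix has the eigenvalue 0. Lemma 13 applies with $s_0=\gamma/2-\lambda$, and shows that the three other eigenvalues have negative real part.

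Take smooth coordinates $(c,n)\in\mathbb R\times\mathbb R^3$, centered at $(1,\alpha)$, in which the curve is $\{n=0\}$. Then

$$\dot c=O(|n|+e^{\lambda s}|e|),\qquad\dot n=\mathcal A(c,n)\,n+O(e^{\lambda s}|e|),$$

where $\mathcal A$ is continuous and $\mathcal A(0,0)$ is stable. In a small neighborhood of the origin, and for a Euclidean norm adapted to $\mathcal A(0,0)$, we get $\frac d{ds}|n|\leq-c_0|n|+Ce^{\lambda s}|e|$ with $c_0>0$.

It follows that $\sup|n|+\int|n|\,ds=O(r)$, and then that $\sup|c|=O(r)$, up to the exit time from that neighborhood. For small $r$ there is no exit, and $|\zeta_1-1|\leq1/2$ throughout. ∎

Next we choose a force that brings $w$ from rest to this orbit. Take a smooth path $\psi$ on $[-1,0]$ that vanishes near $-1$ and equals $e^{\alpha s}$ near 0. The function $\ddot\psi+\gamma\dot\psi+\nabla W_0(\psi)$ is continuous and compactly supported in $(-1,0)$. Approximating it uniformly, we obtain $f\in\mathcal C_c^\infty((-1,0);\mathbb C)$ such that the solution of

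$$\ddot\psi_f+\gamma\dot\psi_f+\nabla W_0(\psi_f)=f,\qquad\psi_f(-1)=\dot\psi_f(-1)=0, \tag{9}$$

satisfies $|(\psi_f,\dot\psi_f)(0)-(1,\alpha)|\leq r/2$.

### 6.3 The potential

Fix $a\in(0,1)$ such that

$$\frac{1-a}\lambda>\frac{2(1+a)}\gamma . \tag{10}$$

Let $b>0$ be a small constant with $b\sup_{[-1,0]}|\psi_f|\leq1/2$. To a large time $T$ we associate

$$\rho=e^{\chi T},\qquad S=\rho^{1+a},\qquad\tau(x)=\frac2\gamma\log\frac S{|x|},$$

and the number $q\in\{e^{\alpha s}:s\in\mathbb R\}$ of modulus $b\rho$. Define

$$A_T=\frac12\,\theta(\tau(x))\,\theta(-\tau(x)-T)\,\theta\Big(\frac4a\Big(\frac{\log|y|}{\log\rho}-1\Big)\Big)\;y\cdot(H_{\arg x}-\omega I)y,$$

$$K_T=-\big(1-\theta(|y|/\rho)\big)\,\theta(|w|/\rho)\;w\cdot\big(q\,f(\tau(x))\big),$$

where the dot is the real scalar product.

Both functions are smooth and vanish unless $x$ lies in the annulus $\{-T-2\leq\tau\leq2\}$. The product of the cutoffs in $A_T$ equals 1 when $-T-1\leq\tau(x)\leq1$ and $|y|\leq\rho^{1+a/4}$. It vanishes when $|y|\geq\rho^{1+a/2}$. Each derivative in $x$ brings a factor $O(1/S)$. Consequently, on the whole space,

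$$|\nabla_x(A_T+K_T)|=O(\rho),\qquad|\nabla_y(A_T+K_T)|=O(\rho^{1+a/2}). \tag{11}$$

The Hessians are bounded as follows.

- The $xx$ and $xy$ blocks of $\nabla^2A_T$ are $O(\rho^{-a/2})$.
- The $yy$ block of $\nabla^2A_T$ is $\vartheta\,(H_{\arg x}-\omega I)+O(1/T)$ for some $\vartheta\in[0,1]$. This is because each derivative of the logarithmic cutoff in $y$ carries a factor $1/\log\rho$.
- $\nabla^2K_T=O(b)$.

Choose $T_1<T_2<\cdots$ growing so fast that the annuli are disjoint and increasing, and that

$$\sum_{i<j}\|\nabla(A_{T_i}+K_{T_i})\|_\infty\leq\log T_j . \tag{12}$$

The potential is

$$U(x,y,w)=\frac\omega2(|x|^2+|y|^2)+W(w)+\sum_{j\geq1}(A_{T_j}+K_{T_j}).$$

Up to an error $O(b+1/T_1)$, its Hessian is block diagonal with spectrum in $[m',L']$. So $U$ is strongly convex and satisfies (Hess), once $b$ is small and $T_1$ is large. The same inspection shows that its higher derivatives are bounded. By hypocoercivity [19, 5], $t_{\rm rel}<\infty$ for every smooth strongly convex potential with bounded derivatives of order at least two.

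### 6.4 Two routes to equilibrium

*Proof of Theorem 4.* Write $T=T_j$. The starting point $z_j$ is given by

$$x_0=Se^{\gamma T/2},\qquad\dot x_0=(-\gamma/2+i\nu)\,x_0,$$

with all other components equal to zero. The harmonic trajectory from this point is $x_t^0=Se^{-\gamma(t-T)/2}e^{i\nu t}$, so that $\tau(x_t^0)=t-T$. Set

$$t_-=T+\frac{2(1+a)}\gamma\chi T,\qquad t_+=T+\frac{1-a}\lambda\chi T .$$

By (10), the ratio $t_+/t_-$ is a constant larger than 1.

We use the same Brownian motion for all $j$ and argue pathwise as $j\to\infty$. Implicit constants may depend on the Brownian path, but not on $j$. Let $N_t=\sqrt{2\gamma}\int_0^te^{-\gamma(t-s)}dB_s$ and $\tilde V=V-N$. Then

$$\dot X=\tilde V+N,\qquad\dot{\tilde V}=-\nabla U(X)-\gamma\tilde V,$$

and almost surely $\sup_{t\leq t_+}|N_t|=O(\log T)$. We write $\mathbf x,\mathbf y,\mathbf w$ for the three position–velocity pairs of $(X,\tilde V)$. With $G$ as in Lemma 14, the events

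$$E_-=\{|G|<1\},\qquad E_+=\{|G|>2e^\chi\}$$

both have positive probability. Let $p$ be the smaller of the two probabilities.

**Step 1: the clock.** As long as $\tau(x_t)\geq-T-2$, the terms of $U$ with index larger than $j$ vanish. Duhamel's formula for the harmonic oscillator, together with (11) and (12), gives

$$|\mathbf x_t-(x_t^0,\dot x_t^0)|=O(\rho),\qquad|\mathbf y_t|=O(\rho^{1+a/2}). \tag{13}$$

Since $\rho/S=\rho^{-a}$, the condition on $\tau(x_t)$ is never violated, and (13) holds on all of $[0,t_+]$. It follows that, for $t\leq T+3$,

$$\tau(x_t)=t-T+O(\rho^{-a}),\qquad\arg x_t=\nu t+O(\rho^{-a}).$$

It also follows that $\tau(x_t)>2$ for $T+3\leq t\leq t_+$. Thus $A_T$ exerts no force after time $T+3$, and $K_T$ exerts no force outside $[T-1,T]$.

**Step 2: the amplified noise.** We claim that, on $E_-\cup E_+$ and for large $j$,

$$|y_t-y_t^0|<\rho^{-a/2}e^{\chi t}\qquad\text{for all }t\leq T. \tag{14}$$

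Consider the times before the first failure of (14). By Lemma 14, $|y_t|=O(e^{\chi t})$, so the cutoffs in $A_T$ equal 1. At those of these times that lie in $[T-1,T]$, we have $|y_t|=(|G|+o(1))e^{\chi t}$. Hence

$$|y_t|<\rho\ \text{ on }E_-,\qquad|y_t|>2\rho\ \text{ on }E_+ . \tag{15}$$

In both cases $\nabla_yK_T=0$, so the force on $y$ is exactly $-H_{\arg x_t}y_t$. The difference $y-y^0$ therefore solves the linear equation of Lemma 14, without noise and with the forcing

$$(H_{\nu t}-H_{\arg x_t})y_t=O(\rho^{-a}e^{\chi t}).$$

Duhamel's formula gives $|y_t-y^0_t|=O(T\rho^{-a}e^{\chi t})$, which is strictly better than (14) for large $j$. So (14) never fails, and (15) holds throughout $[T-1,T]$.

**Step 3: the short route.** On $E_-$, by (15), the term $K_T$ never acts. So $\mathbf w$ evolves in the potential $W$ with a forcing $O(\log T)$. Apply Lemma 11 with the bounds $m'',L''$, for which the contraction rate is positive. Comparing with the zero solution gives $\mathbf w_t=O(\log T)$.

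At time $T+3$, we have $(\mathbf x,\mathbf y)=O(S)$ by (13). After that time, $x$ and $y$ are harmonic oscillators with a forcing $O(\log T)$. Since $Se^{-\gamma(t_--T)/2}=1$, we conclude that

$$|Z_{t_-}|=O(\log T)\qquad\text{on }E_- . \tag{16}$$

**Step 4: the long route.** On $E_+$, the argument of Step 3 gives $\mathbf w_{T-1}=O(\log T)$. During $[T-1,T]$, and as long as $|w|\leq\rho$, the term $K_T$ exerts on $w$ the force $qf(\tau(x_t))$.

By the scaling property of $W_0$, the rescaled state $\hat{\mathbf w}(s)=\mathbf w_{T+s}/q$ solves the first-order form of (9), up to errors $o(1)$ in the forcing and in the initial condition. Since $\nabla W_0$ is Lipschitz, Gronwall's lemma gives $\hat{\mathbf w}=(\psi_f,\dot\psi_f)+o(1)$ on $[-1,0]$. Our choice of $b$ ensures that $|w|<\rho$ during this interval.

After time $T$, the state $\hat{\mathbf w}$ solves the equation of Lemma 15 with $e(s)=O(\rho^{-1}\log T)$. For $s_1=t_+-T$ we have $e^{\lambda s_1}=\rho^{1-a}$, so that

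$$\int_0^{s_1}e^{\lambda s}|e(s)|\,ds=O(\rho^{-a}\log T)\to0 .$$

Lemma 15 therefore applies for large $j$, and gives

$$|w_{t_+}|\geq\tfrac b2\,\rho^a\qquad\text{on }E_+ . \tag{17}$$

**Step 5: total variation.** Take $\varepsilon=p/4$. The measure $\pi$ does not depend on $j$, so (17) and Fatou's lemma give $\liminf_jD_{z_j}(t_+)\geq p$. Hence $t_{\rm mix}(z_j,\varepsilon)\geq t_+$ for large $j$.

In the same way, Step 1 gives $|x_T|\geq S/2$ with probability tending to 1. Hence $t_{\rm mix}(z_j,1-\varepsilon)\geq T$ for large $j$, and this tends to infinity.

Finally, by (16), $\mathbb P(|Z_{t_-}|\leq\log^2T)\geq p/2$ for large $j$. Lemma 12 and convexity give $\mathcal H(P_{1/\Lambda}(z,\cdot)|\pi)\leq C(1+|z|^2)$. By Lemma 8, there is a deterministic time $s=O(\log^4T)$ such that $D_z(s)\leq1/2$ whenever $|z|\leq\log^2T$. The Markov property then gives

$$D_{z_j}(t_-+s)\leq1-p/4 .$$

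So $t_{\rm mix}(z_j,1-\varepsilon)\leq t_-+o(T)$, and

$$\liminf_{j\to\infty}\frac{t_{\rm mix}(z_j,\varepsilon)}{t_{\rm mix}(z_j,1-\varepsilon)}\geq\frac{1+(1-a)\chi/\lambda}{1+2(1+a)\chi/\gamma}>1 .\qquad∎$$
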